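\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\E}{\mathbb{E}}

\title{The Universality of Two-Step Composition\\ for Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Composition theorems, including the optimal bounds of Kairouz, Oh, and Viswanath (ICML'15) and Murtagh and Vadhan (TCC'16), say how private an algorithm is when it is built from simple mechanisms. We ask the converse question of which private algorithms can be built this way, and show that two textbook mechanisms, each used once, are enough. For $e^{-n}\le\delta\le n^{-2}$, every statistical problem that a $(1,\delta)$-differentially private algorithm solves with $n$ samples can be solved with $O(n)$ samples and the same privacy parameters by one call to the exponential mechanism, with an $O(\log(1/\delta))$-bit output, followed by one propose-test-release of a deterministic function. The best previous reduction of this kind used about $n^2$ samples. It follows that $\delta$ can be taken to be the probability of a single event, outside of which the privacy loss is bounded for all neighboring databases at once. We also prove matching lower bounds. The length of the first output is optimal. At privacy level $\epsilon$ the overhead in samples is $\Theta(1/\epsilon)$, even if any number of pure, Gaussian, and stable release steps may be composed. Our constructions are information-theoretic and are not computationally efficient.
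\end{abstract}

\section{Introduction}

Differential privacy asks that the result of an analysis look almost the same whatever data any one person supplies. A database is a tuple $x\in X^n$ with one row per person. We write $d(x,x')$ for the number of rows in which $x$ and $x'$ differ, and call them \emph{neighbors} if $d(x,x')\le1$. The row universe $X$ and the output space $Y$ of the algorithms we simulate are finite, but none of our upper bounds depends on their sizes.

\begin{definition}[Differential Privacy \cite{DMNS06,DKMMN06}]
A randomized algorithm $M\colon X^n\to Y$ is \emph{$(\epsilon,\delta)$-differentially private}, or $(\epsilon,\delta)$-DP, if
\[
\Pr[M(x)\in F]\le e^{\epsilon}\Pr[M(x')\in F]+\delta
\]
for all neighbors $x,x'$ and all $F\subseteq Y$. When $\delta=0$ we call $M$ \emph{pure} and say that it is $\epsilon$-DP.
\end{definition}

Most private algorithms are assembled from a few simple mechanisms and analyzed with a composition theorem. Basic composition says that the parameters of the steps add up \cite{DKMMN06}. Advanced composition says that, for a small increase in $\delta$, the total $\epsilon$ of $k$ steps grows only like $\sqrt k$ \cite{DRV10}. The exact answer was found by Kairouz, Oh, and Viswanath \cite{KOV15} for identical parameters and by Murtagh and Vadhan \cite{MV16} in general. Both proofs rest on a decomposition of an arbitrary algorithm into one piece that accounts for $\epsilon$ and one that accounts for $\delta$.

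\begin{theorem}[Decomposition on a Pair \cite{KOV15}; see also \cite{MV16}]
\label{thm:kov}
Let $M$ be $(\epsilon,\delta)$-DP and let $x^0,x^1$ be neighbors. Then $M(x^i)$ can be sampled by post-processing two mechanisms run on the bit $i$: $\epsilon$-DP randomized response, and the mechanism that reveals $i$ with probability $\delta$ and otherwise reveals nothing.
\end{theorem}

The post-processing depends on the pair $x^0,x^1$. So Theorem~\ref{thm:kov} lets us analyze $M$, but gives no way to build it. In this paper we look for a decomposition that works on all databases at once, which would be a converse to the composition theorems. For pure algorithms one is well known.

\begin{theorem}[Exponential Mechanism \cite{MT07}]
\label{thm:em}
Suppose each score $s_a\colon X^n\to\mathbb R$ has \emph{sensitivity} at most $\Delta$, meaning that it changes by at most $\Delta$ between neighbors. Then outputting $a$ with probability proportional to $e^{s_a(x)}$ is $2\Delta$-DP. Conversely, every $\epsilon$-DP algorithm has this form with $\Delta=\epsilon$.
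\end{theorem}

When $\delta>0$, algorithms gain power in several ways that look unrelated. Advanced composition and Gaussian noise answer $k$ counting queries with error about $\sqrt k$, where pure algorithms need error about $k$ \cite{HT10}. Recursive algorithms learn thresholds with a number of samples that depends on the domain only through $\log^*|X|$ \cite{BNS13}. And the simplest form of propose-test-release publishes a value of any length exactly, provided that no small change to the data would alter it.

\begin{definition}[Stable Release \cite{DL09,TS13}]
For a deterministic function $g$ on $X^n$, let $\ell_g(x)$ be the largest integer $r$ such that $g(x')=g(x)$ whenever $d(x,x')\le r$, with $\ell_g=\infty$ if $g$ is constant. The mechanism $\Stab_{\epsilon,\delta}(g)$ tests whether
\[
\ell_g(x)+\Lap(1/\epsilon)>\ln(1/\delta)/\epsilon ,
\]
where $\Lap(1/\epsilon)$ is Laplace noise of scale $1/\epsilon$. It outputs $g(x)$ if the test passes, and a new symbol $\bot$ otherwise. This mechanism is $(\epsilon,\delta)$-DP.
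\end{definition}

The closest thing to a general decomposition that we know of is due to Bun et al.\ \cite{BGH+23}. They turn a private algorithm for a statistical problem into a replicable one, which can then be made private again by a stability-based step \cite{GKM21}. This raises the number of samples from $n$ to roughly $n^2\log(1/\delta)/\epsilon$, and they prove that any route through replicability must lose a nearly quadratic factor. Such a loss erases the whole gain from advanced composition. It has remained unclear whether some fixed short list of mechanisms achieves the optimal sample complexity of every problem.

\subsection{Our Results}

We show that the two mechanisms above form such a list, and that each is needed only once.

\begin{definition}[Two-Step Composition]
An \emph{$(\epsilon,\delta)$ two-step composition with $b$ bits} begins with a public random seed that is independent of the data. The seed determines $K\le2^b$ scores $s_1,\dots,s_K$ of sensitivity at most $\epsilon/4$, and deterministic functions $g_1,\dots,g_K$ from databases to $Y$. On input $x$:
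\begin{enumerate}
\item Publish $a\in[K]$, chosen with probability proportional to $e^{s_a(x)}$.
\item Output $\Stab_{\epsilon/2,\delta}(g_a)(x)$.
\end{enumerate}
\end{definition}

By basic composition, the transcript of the two steps is $(\epsilon,\delta)$-DP for every value of the seed.

We say that $M'$ \emph{$\alpha$-simulates} $M$ if, on every database, their outputs are within total variation distance $\alpha$. For $N\ge n$, let $M^{\sub}\colon X^N\to Y$ run $M$ on a uniformly random ordered tuple of $n$ distinct rows of its input. A \emph{statistical problem} is a family of distributions $D$ on $X$, each with a set of correct answers, and an algorithm solves it by finding a correct answer from independent samples of $D$. The output of $M^{\sub}$ on $N$ samples has the same distribution as the output of $M$ on $n$ samples, so the two solve the same statistical problems.

\begin{theorem}[Universality of Two-Step Composition]
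\label{thm:main}
There is a constant $C$ such that the following holds. Let $M\colon X^n\to Y$ be $(1,\delta)$-DP with\footnote{If $\delta<e^{-n}$, view $M$ as an algorithm on $\lceil\ln(1/\delta)\rceil$ rows that ignores the extra ones. We have not tried to optimize constants.} $e^{-n}\le\delta\le1/e$, let $\epsilon\in(0,1]$, and let $N\ge Cn/\epsilon$. Then $M^{\sub}$ is $42n\delta^{0.9}$-simulated by an $(\epsilon,\delta)$ two-step composition with $O(\log(1/\delta))$ bits.
\end{theorem}

At $\epsilon=1$, Theorem~\ref{thm:main} keeps both privacy parameters and loses only a constant factor in the sample size. The algorithm $M$ may itself be a composition of any number of steps, certified by the optimal composition theorem. For example, the means of $k$ binary attributes can be estimated to constant average error from $O(\sqrt{k\log(1/\delta)})$ samples by a two-step composition, for $e^{-k}\le\delta\le1/k^2$. In this sense the square-root saving of advanced composition is already contained in stable release.

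If we accept a logarithmic loss, the first step can be dropped. The reason is that privacy implies an exact form of robustness.

\begin{theorem}
\label{thm:one}
Let $M\colon X^n\to Y$ be $(1,\delta)$-DP with $\delta\ge e^{-n}$. Let $\beta\in(0,1)$, let $r$ be a positive integer, and let $N\ge176nr/\beta$. There is a random function $g\colon X^N\to Y$ with the following property. For every $x$, we can couple $g$ with $y\sim M^{\sub}(x)$ so that
\[
\Pr\big[g(x')=y\text{ for all $x'$ with }d(x,x')\le r\big]\ge1-\beta-94n\delta .
\]
\end{theorem}

The $r$ rows may be changed by an adversary who sees both $x$ and all the coins. Taking $r=\lceil4\ln(1/\delta)/\epsilon\rceil$ and $\beta$ constant shows that a single stable release is universal with $O(n\log(1/\delta)/\epsilon)$ samples.

When $\delta$ is cryptographically small, subsampling is not needed and we can simulate $M$ on its own input.

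\begin{theorem}
\label{thm:fixed}
There is a constant $C$ such that the following holds for all $n\ge2$, $\epsilon\in(0,1]$ and $\beta\in(0,1/e]$. If $M\colon X^n\to Y$ is $(\epsilon,\delta)$-DP with $\delta\le n^{-C\ln(1/\beta)/\epsilon}$, then $M$ is $4\beta$-simulated by a $(32\epsilon,\beta)$ two-step composition with $O(\log(1/\beta))$ bits.
\end{theorem}

Our remaining results show that the losses in these three theorems are necessary. The first concerns the problem of estimating a distribution on $k$ points to total variation distance $1/10$, which a noisy histogram solves with $1$-DP from $n=O(k)$ samples.

\begin{theorem}
\label{thm:bits}
Let $k$ be a multiple of $16$, let $\epsilon\in(0,1]$, and let $\delta\in(0,1/100]$. If an $(\epsilon,\delta)$ two-step composition with $b$ bits solves this problem with probability $2/3$ from $N$ samples, then
\[
b+3>\min\left\{\frac k{16},\ \frac{k\ln(1/\delta)}{160\,\epsilon N}\right\}.
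\]
\end{theorem}

So $\Omega(\log(1/\delta))$ bits are needed in Theorem~\ref{thm:main}, and a single stable release ($b=0$) needs $\Omega(n\log(1/\delta)/\epsilon)$ samples.

The other two lower bounds apply to compositions of any length. A \emph{standard composition with budget $(\epsilon,\delta,\rho)$} may adaptively run stable releases with parameters $\epsilon_t\le\epsilon$ and $\sum_t\delta_t\le\delta$, along with pure, Gaussian, and other zero-concentrated DP steps. The parameter $\rho$ bounds the total zero-concentrated privacy cost and may be arbitrarily large. The precise definition is in Section~\ref{sect:prelim}.

\begin{theorem}
\label{thm:hard}
Fix any $\rho>0$.
\begin{enumerate}
\item For all $0<\delta\le\epsilon\le1/100$, there is a statistical problem that an $(\epsilon,\delta)$-DP algorithm solves with probability $1-3\delta$ from $n=\lceil12\ln(1/\delta)/\epsilon\rceil$ samples, but that no standard composition with budget $(\epsilon,\delta,\rho)$ solves with probability more than $3\sqrt\delta$ from $N\le n/(312\epsilon)$ samples.
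\item For all $\epsilon\in(0,1]$, $\delta\in(0,1/100]$ and $n\ge(6\ln(1/\delta)/\epsilon)^2$, there is an $(\epsilon,\delta)$-DP algorithm on $n$ rows such that every standard composition with budget $(\epsilon',\beta,\rho)$ that $1/4$-simulates it satisfies
\[
\ln\frac1{2\beta}\le\epsilon'\cdot\left\lceil\frac{2\ln(1/\delta)}{\ln n}\right\rceil .
\]
\end{enumerate}
\end{theorem}

Part 1 shows that the factor $1/\epsilon$ in Theorem~\ref{thm:main} is needed even if $M$ is already $(\epsilon,\delta)$-DP. Thus standard compositions have optimal sample complexity for constant $\epsilon$, but can be almost quadratically worse than optimal for small $\epsilon$. Part 2 shows that the requirement on $\delta$ in Theorem~\ref{thm:fixed} is optimal up to the constant $C$ when $\beta$ is small.

\paragraph{Interpreting $\delta$.}
It is often said that an $(\epsilon,\delta)$-DP algorithm is $\epsilon$-DP except with probability $\delta$. For each fixed pair of neighbors this is nearly true \cite{KS14}, but the exceptional event depends on the pair, and there may be a huge number of pairs. When the Gaussian mechanism releases $k$ attribute counts, a typical output has privacy loss of order $\epsilon\sqrt{k/\ln(1/\delta)}$ against \emph{some} neighbor. Theorem~\ref{thm:main} shows that the informal reading can be made literally correct.

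\begin{corollary}
\label{cor:event}
The simulations in Theorems~\ref{thm:main} and~\ref{thm:fixed}, like every $(\epsilon,\delta)$ two-step composition, have the following property with respect to their privacy parameters. For every seed and every $x$, with probability at least $1-\delta$ the transcript $t$ produced on $x$ satisfies
\[
e^{-\epsilon}\le\frac{\Pr[t\mid x']}{\Pr[t\mid x]}\le e^{\epsilon}\qquad\text{for all neighbors $x'$ of $x$ simultaneously.}
\]
\end{corollary}

\paragraph{Techniques and Earlier Work.}
The proof of Theorem~\ref{thm:main} has two parts. First we show that, after subsampling, one can discard a small part of the output distribution so that the rest behaves as in pure privacy under \emph{every} change to $R=\Theta(\log(1/\delta)/\epsilon)$ rows. A union bound over the sets of changed rows would cost a factor $N^R$, and we avoid it. Second, we sample from what remains by a race of exponential clocks. The winner is stable if it leads by a wide margin. A typical race is won by a constant factor, but the best of $\mathrm{poly}(1/\delta)$ races is won by a factor $\mathrm{poly}(1/\delta)$, and the exponential mechanism can find such a race. The identity of a winner is independent of its time, so this selection does not bias the output.

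Several ingredients come from earlier work. Correlated sampling is used to derive stability in \cite{GKM21,BGH+23}. Choosing among exponential arrival times with weights that are a power of those times is the idea of the Poisson private representation of Liu, Chen, \"Ozg\"ur, and Li \cite{LCOL24}. Their message encodes the entire output and inherits the $\delta$ of $M$, whereas ours is short and pure and is decoded with the help of the data. Our scores use McShane's extension formula \cite{McS34}, as is common in private algorithms \cite{KNRS13}. The union bound over deletions in Lemma~\ref{lem:corefixed} follows Ghazi et al.\ \cite{GKK+23}, and averaging deletion-monotone scores over subsamples is used to obtain pure privacy in \cite{PAC26}.

Two related questions have been studied for particular tasks. Asi, Ullman, and Zakynthinou \cite{AUZ23} show that robustness and pure privacy are equivalent for low-dimensional estimation. Leeman and Manurangsi \cite{LM25}, answering a question of Steinke, show that private selection can be done almost optimally by composing Gaussian mechanisms.

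\section{Technical Preliminaries}
\label{sect:prelim}

We write $P_x$ for the probability mass function of $M(x)$, and $B(x,r)$ for the set of databases within distance $r$ of $x$. For $w\colon Y\to[0,\infty)$ we write $\|w\|=\sum_yw(y)$, and $(t)_+=\max\{t,0\}$. We use two standard Chernoff bounds for a binomial variable $Z$ with mean $\mu$: $\Pr[Z\le\mu/2]\le e^{-\mu/8}$, and $\Pr[Z\ge t]\le2^{-t}$ for $t\ge6\mu$.

\begin{fact}[Group Privacy; see \cite{Vad17}]
\label{fact:group}
If $M$ is $(\epsilon,\delta)$-DP and $d(x,x')\le s$, then
\[
\sum_y\big(P_x(y)-e^{\epsilon s}P_{x'}(y)\big)_+\le se^{\epsilon s}\delta .
\]
\end{fact}

The function $\ell_g$ has sensitivity $1$, so the formula for the tail of the Laplace distribution gives the following.

\begin{fact}
\label{fact:stab}
The result of the test in $\Stab_{\epsilon,\delta}(g)$ is $\epsilon$-DP. The test passes with probability at most $\frac12\delta e^{\epsilon\ell_g(x)}$. If $\ell_g(x)\ge2\ln(1/\delta)/\epsilon$, it fails with probability at most $\delta/2$.
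\end{fact}

\paragraph{Exponential Races.}
Let $(E_y)_{y\in Y}$ be independent exponential variables of mean $1$, and let $w\colon Y\to[0,\infty)$ be nonzero. In the \emph{race with weights $w$}, element $y$ finishes at time $E_y/w(y)$, or never if $w(y)=0$.

\begin{fact}
\label{fact:race}
The winner has distribution $w/\|w\|$. The winning time $T$ is exponential with rate $\|w\|$ and is independent of the winner. The second finishing time $T'$ satisfies $\Pr[T'\le t\mid T]\le\|w\|t$.
\end{fact}

The last claim holds because, given $T$ and the winner, $T'-T$ is exponential with rate at most $\|w\|$.

\paragraph{Standard Compositions.}
A mechanism is $\rho$-zCDP if, for every $\alpha>1$, the R\'enyi divergence of order $\alpha$ between its outputs on neighbors is at most $\rho\alpha$. We need three facts from \cite{BS16}. Gaussian mechanisms are zCDP. An $\epsilon$-DP mechanism is $(\epsilon^2/2)$-zCDP. By group privacy at order $2$, the output laws $P_x$ of a $\rho$-zCDP mechanism satisfy
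\begin{equation}
\label{eq:second}
\E_{P_{x'}}\big[(dP_x/dP_{x'})^2\big]\le e^{2\rho r^2}\qquad\text{whenever }d(x,x')\le r .
\end{equation}

\begin{definition}
A \emph{standard composition with budget $(\epsilon,\delta,\rho)$} runs a bounded number of steps on its input, each chosen on the basis of the earlier outputs, and then outputs a randomized function of the transcript. Step $t$ is either
\begin{itemize}
\item a $\rho_t$-zCDP mechanism, for which we set $\delta_t=0$, or
\item a stable release $\Stab_{\epsilon_t,\delta_t}(g_t)$ with $\epsilon_t\le\epsilon$, for which we set $\rho_t=\epsilon_t^2/2$.
\end{itemize}
In every run, $\sum_t\delta_t\le\delta$ and $\sum_t\rho_t\le\rho$.
\end{definition}

Drawing a public seed is a $0$-zCDP step, so two-step compositions are standard.

\section{Construction of Cores}

The following definition describes the part of an output distribution that is well behaved on a whole ball of databases.

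\begin{definition}
A \emph{$(\lambda,R,\gamma)$-core} of $M$ is a family of functions $Q_x\colon Y\to[0,\infty)$, one for each database $x$, such that
\[
Q_x\le P_x,\qquad\|Q_x\|\ge1-\gamma,\qquad\|W_x\|\le1+\gamma,
\]
where
\[
W_x(y)=\max_{x'\in B(x,R)}e^{-\lambda d(x,x')}Q_{x'}(y).
\]
\end{definition}

Notice that $Q_x\le W_x$, and that a core remains a core if we increase $\lambda$. If $M$ is $\lambda$-DP, then $Q_x=P_x$ is a core with $\gamma=0$. When $\delta>0$ this choice can fail badly, because each neighbor of $x$ can contribute mass of order $\delta$ to $W_x$ in a different place. The main lemma of this section is that subsampling produces a core.

\begin{lemma}
\label{lem:coresub}
Let $M\colon X^n\to Y$ be $(1,\delta)$-DP with $\delta\ge e^{-n}$. Let $N\ge16n$ and $\lambda=88n/N$. Then for every $R\ge0$, $M^{\sub}$ has a $(\lambda,R,17n\delta e^{\lambda R})$-core.
\end{lemma}

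\begin{proof}
Let $Z\subseteq[N]$ contain each index independently with probability $p=8n/N\le1/2$, and let $\pi$ be its mass function. By the Chernoff bound, $\Pr[|Z|\le n]\le e^{-n}\le\delta$. If $|Z|\ge n$, let $P_{x,Z}$ be the output distribution of $M$ on a uniformly random ordered tuple of $n$ distinct rows of $x$ with indices in $Z$. If $|Z|<n$, let $P_{x,Z}=0$. For $S\subseteq[N]$ define
\[
\mu_x(Z,y)=\pi(Z)P_{x,Z}(y),\qquad
H_x(S,y)=\sum_{Z\colon Z\cap S=\emptyset}\mu_x(Z,y),
\]
and set
\[
Q_x(y)=\min_{|S|\le R}e^{\lambda|S|}H_x(S,y).
\]

\medskip\noindent\textbf{The upper bounds.}
Write $P^{\sub}_x$ for the distribution of $M^{\sub}(x)$. By symmetry among the indices, $H_x(\emptyset,y)=\Pr[|Z|\ge n]\cdot P_x^{\sub}(y)$, so $Q_x\le P_x^{\sub}$. Now let $x'\in B(x,R)$ differ from $x$ exactly on $S$. The quantity $H_x(S,y)$ does not depend on the rows in $S$, so
\[
e^{-\lambda|S|}Q_{x'}(y)\le H_{x'}(S,y)=H_x(S,y)\le P^{\sub}_x(y).
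\]
Hence $W_x\le P_x^{\sub}$ and $\|W_x\|\le1$.

\medskip\noindent\textbf{Bad pairs.}
It remains to bound $\|Q_x\|$ from below. Fix $x$, and call $(Z,y)$ \emph{bad} if $P_{x,Z}(y)>2e\,P_{x,Z\setminus\{j\}}(y)$ for some $j\in Z$. Let $b(y)$ be the sum of $\mu_x(Z,y)$ over all $Z$ for which $(Z,y)$ is bad.

Suppose $|Z|>n$ and $j\in Z$. Draw a uniform tuple from $Z$ and, if $j$ appears in it, replace $j$ by a uniformly random unused element of $Z$. The result is a uniform tuple from $Z\setminus\{j\}$, and it differs from the first tuple in at most one position. So for every $F\subseteq Y$,
\[
P_{x,Z}(F)\le e\,P_{x,Z\setminus\{j\}}(F)+\delta .
\]
For $F=\{y\colon P_{x,Z}(y)>2e\,P_{x,Z\setminus\{j\}}(y)\}$, the right-hand side is at most $P_{x,Z}(F)/2+\delta$, so $P_{x,Z}(F)\le2\delta$. Summing over $j\in Z$ and averaging over $Z$ gives
\begin{equation}
\label{eq:bad}
\|b\|\le\Pr[|Z|=n]+2\delta\,\E|Z|=\Pr[|Z|=n]+16n\delta .
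\end{equation}
If $(Z,y)$ is not bad, then for every $j\in Z$,
\begin{equation}
\label{eq:good}
\mu_x(Z,y)\le\frac{2ep}{1-p}\,\mu_x(Z\setminus\{j\},y)\le\lambda\,\mu_x(Z\setminus\{j\},y),
\end{equation}
where we used $p\le1/2$ and $32e<88$.

\medskip\noindent\textbf{Removing rows one at a time.}
Fix $y$ and $S=\{j_1,\dots,j_s\}$ with $s\le R$, and let $S_i=\{j_1,\dots,j_i\}$. Then
\[
H_x(S_{i-1},y)=H_x(S_i,y)+\sum_{Z\colon Z\cap S_i=\{j_i\}}\mu_x(Z,y).
\]
Let $b_i$ be the contribution of the bad pairs to the last sum. The map $Z\mapsto Z\setminus\{j_i\}$ sends the sets in that sum injectively to sets disjoint from $S_i$. By \eqref{eq:good}, the remaining pairs therefore contribute at most $\lambda H_x(S_i,y)$. So
\[
H_x(S_{i-1},y)\le e^{\lambda}H_x(S_i,y)+b_i .
\]
A set $Z$ satisfies $Z\cap S_i=\{j_i\}$ for at most one $i$, so $\sum_ib_i\le b(y)$. Iterating gives
\[
H_x(\emptyset,y)\le e^{\lambda s}H_x(S,y)+e^{\lambda R}b(y).
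\]
The error term is the same for every $S$, which is why no union bound is needed. Minimizing over $S$ yields $Q_x(y)\ge H_x(\emptyset,y)-e^{\lambda R}b(y)$. Summing over $y$ and using \eqref{eq:bad},
\[
\|Q_x\|\ge\Pr[|Z|\ge n]-e^{\lambda R}\|b\|\ge1-e^{\lambda R}\big(\Pr[|Z|\le n]+16n\delta\big)\ge1-17n\delta e^{\lambda R}.\qedhere
\]
\end{proof}

Without subsampling we do take a union bound. It ranges over the positions of the changed rows and not over their new values.

\begin{lemma}
\label{lem:corefixed}
Let $M\colon X^n\to Y$ be $(\epsilon,\delta)$-DP with $\epsilon\le1$. For every positive integer $R$, $M$ has a $(2\epsilon,R,(6n)^R\delta)$-core.
\end{lemma}

\begin{proof}
Fix a default row in $X$, and let $x^S$ be $x$ with the rows in $S$ replaced by it. Define
\[
Q_x(y)=\min_{|S|\le R}e^{\epsilon|S|}P_{x^S}(y).
\]
Taking $S=\emptyset$ shows that $Q_x\le P_x$. With sums ranging over nonempty $S$ of size at most $R$, we have
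\[
Q_x(y)\ge P_x(y)-\sum_S\big(P_x(y)-e^{\epsilon|S|}P_{x^S}(y)\big)_+ .
\]
If $x'\in B(x,R)$ differs from $x$ exactly on $S$, then $(x')^S=x^S$, and so $e^{-2\epsilon|S|}Q_{x'}\le e^{-\epsilon|S|}P_{x^S}$. Hence
\[
W_x(y)\le P_x(y)+\sum_S\big(P_{x^S}(y)-e^{\epsilon|S|}P_x(y)\big)_+ .
\]
There are at most $n^R$ sets $S$. By Fact~\ref{fact:group}, each of the two sums has total mass at most $n^RRe^{\epsilon R}\delta\le(6n)^R\delta$.
\end{proof}

\section{Universality of Two-Step Composition}

We now turn cores into algorithms. Theorems~\ref{thm:main}, \ref{thm:one} and~\ref{thm:fixed} will follow from two lemmas.

\begin{lemma}
\label{lem:one}
Suppose $M$ has a $(\lambda,2r,\gamma)$-core. Then there is a random function $g$ that, for every $x$, can be coupled with $y\sim P_x$ so that $g$ equals $y$ on all of $B(x,r)$ with probability at least $1-2\lambda r-2\gamma$.
\end{lemma}

Lemma~\ref{lem:one} is useful only for radii below $1/\lambda$. The exponential mechanism lets us go beyond this radius.

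\begin{lemma}
\label{lem:two}
Let $\epsilon>0$ and $\delta\in(0,1)$. Suppose $M$ has a $(\lambda,R,\gamma)$-core with
\[
\gamma\le1/2,\qquad0<\lambda\le\epsilon/16,\qquad R\ge32+128\ln(1/\delta)/\epsilon .
\]
Then $M$ is $(2\gamma+7e^{-\lambda R/8}+\delta)$-simulated by an $(\epsilon,\delta)$ two-step composition with $K\le2e^{\lambda R}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Let $(E_y)$ be independent exponentials of mean $1$. Let $V_x(y)=\max_{x'\in B(x,r)}Q_{x'}(y)$, and let $g(x)$ maximize $V_x(y)/E_y$, with ties broken by a fixed order.

Fix $x$ and put $U=e^{2\lambda r}W_x$. Every $x'\in B(x,r)$ satisfies $x\in B(x',r)\subseteq B(x,2r)$, so $Q_x\le V_{x'}\le U$. Thus $g$ equals $y$ on $B(x,r)$ whenever $y$ wins the race in which it has weight $Q_x(y)>0$ and every other $y'$ has weight $U(y')$. By Fact~\ref{fact:race}, this has probability at least
\[
\frac{Q_x(y)}{\|U\|}\ge\nu(y),\qquad\text{where }\nu=\frac{e^{-2\lambda r}}{1+\gamma}\,Q_x .
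\]
Since also $\nu\le P_x$, there is a coupling that succeeds with probability at least $\|\nu\|\ge1-2\lambda r-2\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $\tau=e^{\lambda R/8}>1$ and $K=\lceil\tau^7\rceil\le2\tau^7$. The seed consists of independent exponentials $E_{a,y}$ of mean $1$, for $a\in[K]$ and $y\in Y$. With $\ln0=-\infty$, define
\[
u_{a,y}(x)=\max\left\{0,\ \max_{x'}\left(\min\left\{2\lambda R,\ \ln\frac{Q_{x'}(y)}{E_{a,y}}\right\}-2\lambda\,d(x,x')\right)\right\},
\]
where $x'$ ranges over all databases. Let $s_a(x)=2\max_yu_{a,y}(x)$, and let $g_a(x)$ be the $y$ that maximizes $u_{a,y}(x)$, with ties broken by a fixed order.

For every seed, $u_{a,y}$ is a maximum of functions of sensitivity at most $2\lambda$. So it has sensitivity at most $2\lambda$, and $s_a$ has sensitivity at most $4\lambda\le\epsilon/4$. We have therefore defined an $(\epsilon,\delta)$ two-step composition. We now fix $x$ and analyze its output.

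\medskip\noindent\textbf{The scores describe a race.}
Let
\[
w(y)=\max_{x'\in B(x,R)}e^{-2\lambda d(x,x')}Q_{x'}(y).
\]
Then $Q_x\le w\le W_x$, so $1/2\le\|w\|\le3/2$. Both $w/\|w\|$ and $P_x$ are at least $Q_x/(1+\gamma)$ pointwise, so they are within total variation distance $2\gamma$.

Let $\mathcal E$ be the event that $W_x(y)/E_{a,y}\le e^{\lambda R}=\tau^8$ for all $a$ and $y$. Since $\Pr[E_{a,y}<t]\le t$, it fails with probability at most $K\|W_x\|/\tau^8\le3/\tau$. On $\mathcal E$, every $x'\in B(x,R)$ satisfies
\[
Q_{x'}(y)/E_{a,y}\le e^{\lambda R}\,W_x(y)/E_{a,y}\le e^{2\lambda R},
\]
so the minimum with $2\lambda R$ has no effect on its term in $u_{a,y}(x)$. The terms with $x'\notin B(x,R)$ are negative. Hence on $\mathcal E$,
\begin{equation}
\label{eq:u}
u_{a,y}(x)=\max\big\{0,\ \ln(w(y)/E_{a,y})\big\}\qquad\text{for all }a,y .
\end{equation}

For each $a$, the variables $(E_{a,y})_y$ define a race with weights $w$, and these $K$ races are independent. Let $Y_a$ be the winner of race $a$, and let $T_a$ and $T'_a$ be its first and second finishing times. Without conditioning on $\mathcal E$, draw $a^*$ with probability proportional to $\max\{1,T_a^{-2}\}$. On $\mathcal E$ this weight equals $e^{s_a(x)}$ by \eqref{eq:u}. So we may couple $a^*$ with the first step so that, whenever $\mathcal E$ holds, the first step outputs $a^*$.

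\medskip\noindent\textbf{The selected race is unbiased and has a clear winner.}
The index $a^*$ depends only on $T_1,\dots,T_K$ and on fresh coins. By Fact~\ref{fact:race}, $Y_{a^*}$ therefore has distribution exactly $w/\|w\|$, and
\[
\Pr[T'_{a^*}\le1/\tau]\le\frac3{2\tau}.
\]
The minimum of the $T_a$ is exponential with rate $K\|w\|$, so it exceeds $\tau/K$ with probability at most $e^{-\tau/2}\le1/\tau$. When it does not, the total weight of all indices is at least $K^2/\tau^2$, while the indices with $T_a>\tau^{-2}$ have total weight at most $K\tau^4$. Thus
\[
\Pr[T_{a^*}>\tau^{-2}]\le\frac1\tau+\frac{\tau^6}K\le\frac2\tau .
\]

\medskip\noindent\textbf{The winner is released.}
Except with probability $7/\tau$, the event $\mathcal E$ holds, $T_{a^*}\le\tau^{-2}$, and $T'_{a^*}>1/\tau$. In that case \eqref{eq:u} gives $u_{a^*,y}(x)\ge2\ln\tau$ for $y=Y_{a^*}$, and $u_{a^*,y}(x)\le\ln\tau$ for every other $y$. The lead is at least $\ln\tau=\lambda R/8$. Changing fewer than $R/32$ rows moves each $u_{a^*,y}$ by less than $\lambda R/16$, so it does not change the maximizer. Hence $g_{a^*}(x)=Y_{a^*}$ and
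\[
\ell_{g_{a^*}}(x)\ge R/32-1\ge4\ln(1/\delta)/\epsilon .
\]
By Fact~\ref{fact:stab}, $\Stab_{\epsilon/2,\delta}(g_{a^*})$ then outputs $Y_{a^*}$ except with probability $\delta/2$. Altogether the output equals $Y_{a^*}$ except with probability $7/\tau+\delta$, and the distribution of $Y_{a^*}$ is within $2\gamma$ of $P_x$.
\end{proof}

We can now prove the upper bounds stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\ln(1/\delta)\ge1$ and $R=160L/\epsilon$, so that $R\ge32+128L/\epsilon$. Take $C=88\cdot1600$. Then $\lambda_0=88n/N\le\epsilon/1600$ satisfies $\lambda_0R\le L/10$. By Lemma~\ref{lem:coresub}, $M^{\sub}$ has a $(\lambda_0,R,\gamma)$-core with $\gamma=17n\delta^{0.9}$. We may assume $\gamma\le1/2$, since otherwise the claimed error exceeds $1$.

The same family is a $(\lambda,R,\gamma)$-core for $\lambda=\epsilon/16$, and $\lambda R=10L$. Lemma~\ref{lem:two} gives an $(\epsilon,\delta)$ two-step composition with $K\le2\delta^{-10}$ and error at most $2\gamma+7\delta^{5/4}+\delta\le42n\delta^{0.9}$.
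\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Apply Lemma~\ref{lem:coresub} with $R=2r$. We have $2\lambda r=176nr/N\le\beta$, and so $\gamma\le17e\,n\delta\le47n\delta$. The theorem follows from Lemma~\ref{lem:one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $R=\lceil36\ln(1/\beta)/\epsilon\rceil$. If $C$ is large enough, the hypothesis gives $(6n)^R\delta\le\beta$. By Lemma~\ref{lem:corefixed}, $M$ has a $(2\epsilon,R,\beta)$-core. Since $R\ge32+4\ln(1/\beta)/\epsilon$, Lemma~\ref{lem:two} applies with privacy parameters $(32\epsilon,\beta)$. The error is at most $2\beta+7\beta^9+\beta\le4\beta$, and $\log K=O(\log(1/\beta))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:event}]
The exceptional event is that $\ell_{g_a}(x)=0$ and the test passes. By Fact~\ref{fact:stab}, it has probability at most $\delta/2$. Outside it, either the output is $\bot$, or $g_a(x')=g_a(x)$ for every neighbor $x'$. In both cases the probability of the transcript, on $x$ or on any neighbor, is the probability of choosing $a$ times the probability of the observed test result. Each of these two factors changes by at most a factor $e^{\epsilon/2}$.
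\end{proof}

\section{Hardness of Simulation}

All of our lower bounds start from the same observation. A value that a stable release is likely to publish could also have been computed after erasing any small set of rows, including a set that depends on that value. We first use this to bound the number of bits in the first step.

\begin{proof}[Proof of Theorem~\ref{thm:bits}]
Let $m=k/16$, $r=\lceil\ln(1/\delta)/\epsilon\rceil$ and $s=b+3$. Suppose for contradiction that the stated inequality fails, so that $s\le m$ and $sN/m\le r/10$.

Identify the $k$ points with $[m]\times[16]$. Choose $v\in[16]^m$ uniformly, and let $x$ consist of $N$ samples from the uniform distribution $D_v$ on $\{(i,v_i)\colon i\in[m]\}$. From an estimate of $D_v$, guess each $v_i$ by taking the heaviest point with first coordinate $i$. Each wrong guess contributes at least $1/m$ to the $\ell_1$ error. So an estimate within total variation distance $1/10$ gives at most $m/5$ wrong guesses.

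By Fact~\ref{fact:stab}, the probability that the test passes while $\ell_{g_a}(x)<r$ is at most $\sqrt\delta/2\le1/20$. So with probability at least $3/5$, the selected $g_a(x)$ is accurate and $\ell_{g_a}(x)\ge r$.

Now choose a uniformly random $I\subseteq[m]$ of size $s$, independently of everything else. Form $x'$ by replacing each row of $x$ whose first coordinate lies in $I$ with a fixed row. By Markov's inequality, $d(x,x')>r$ with probability at most $1/10$, and an accurate estimate is wrong on more than half of $I$ with probability at most $2/5$. So with probability at least $(3/5)^2-1/10>1/4$, there is an $a$ for which $g_a(x')$ gives the right guess on at least half of $I$.

However, $(v_i)_{i\in I}$ is uniform given the seed, $I$, and $x'$. So for each $a$, the chance that at least half of these guesses are right is at most $2^s\cdot16^{-s/2}=2^{-s}$. A union bound over $a$ gives at most $2^{b-s}=1/8$, a contradiction.
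\end{proof}

For Theorem~\ref{thm:hard}, each person knows some entries of a table $v\in[q]^m$, and the goal is to publish any one entry $(j,v_j)$. Formally, $X$ is the set of partial functions from $[m]$ to $[q]$. A set of rows \emph{covers} $j$ if one of them is defined at $j$. The next lemma shows that a private algorithm can succeed even when each entry is known to very few people. The one after it shows that a standard composition cannot.

\begin{lemma}
\label{lem:table}
Let $\epsilon>0$, $\delta\in(0,1)$, and $6\le h<n$, with $e^{-\epsilon h/6}\le\delta$. There is an $(\epsilon,\delta)$-DP algorithm on $X^n$ with the following guarantee. Suppose that all rows of $x$ are restrictions of one table $v$, and that every set of at least $n-h$ rows covers all but at most $\delta m$ indices. Then the algorithm outputs an entry $(j,v_j)$ with probability at least $1-2\delta$.
\end{lemma}

\begin{proof}
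Call $T\subseteq[n]$ \emph{sound} for $x$ if
\begin{itemize}
\item any two rows in $T$ agree wherever both are defined, and
\item every $I\subseteq T$ with $|I|\ge n-h$ covers all but at most $\delta m$ indices.
\end{itemize}
The empty set is sound, and so is every subset of a sound set. Fix a largest sound set $T(x)$ for each $x$, and let $\kappa(x)=n-|T(x)|$. If $x'$ differs from $x$ only in row $i$, then $T(x)\setminus\{i\}$ is sound for $x'$. So $\kappa$ has sensitivity $1$.

The algorithm tests whether $\kappa(x)+\Lap(1/\epsilon)\le h/6$ and draws $j\in[m]$ uniformly. If the test passes and $T(x)$ covers $j$, it outputs $j$ together with the value that the rows in $T(x)$ assign to $j$. Otherwise it outputs ``none.'' On the databases in the statement $\kappa(x)=0$, so it fails with probability at most $e^{-\epsilon h/6}+\delta\le2\delta$.

For privacy, let $x'$ differ from $x$ only in row $i$. The result of the test is $\epsilon$-DP. There are two cases.

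\medskip\noindent\textbf{Case 1:} $\kappa(x)>h/3$. The test passes on $x$ with probability at most $e^{-\epsilon h/6}\le\delta$. When it fails, the output is ``none'' on both databases.

\medskip\noindent\textbf{Case 2:} $\kappa(x)\le h/3$. The set $I=(T(x)\cap T(x'))\setminus\{i\}$ has size at least $n-2h/3-2\ge n-h$. So $I$ covers $j$ except with probability $\delta$. When it does, the output for each result of the test is the same on $x$ and $x'$.

\medskip\noindent In both cases the probability of any event on $x$ is at most $e^\epsilon$ times its probability on $x'$, plus $\delta$.
\end{proof}

\begin{lemma}
\label{lem:hidden}
Fix $A_1,\dots,A_N\subseteq[m]$ such that each index lies in at most $r$ of these sets. Let $v\in[q]^m$ be uniform, and let row $i$ of $x$ be the restriction of $v$ to $A_i$. A standard composition with budget $(\epsilon,\delta,\rho)$ outputs an entry $(j,v_j)$ with probability at most
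\[
\delta e^{\epsilon r}+me^{\rho r^2}/\sqrt q .
\]
\end{lemma}

\begin{proof}
Call a run on $x$ \emph{clean} if no stable release with $\ell_{g_t}(x)<r$ passes its test. By Fact~\ref{fact:stab}, a run fails to be clean with probability at most $\E\sum_t\delta_te^{\epsilon r}\le\delta e^{\epsilon r}$.

Fix $v$ and $j$. Let $x'$ be the database obtained by resetting $v_j$ to $1$, so that $d(x,x')\le r$. Let $\Lambda_t$ be the density of the first $t$ outputs on $x$, restricted to clean runs, with respect to the first $t$ outputs on $x'$. We claim that, for a run on $x'$,
\[
\E[\Lambda_t^2\mid\text{first $t-1$ outputs}]\le e^{2\rho_tr^2}\Lambda_{t-1}^2 .
\]
For a zCDP step this is \eqref{eq:second}. For a stable release, the clean outcomes are $\bot$ and, only if $\ell_{g_t}(x)\ge r$, the value $g_t(x)=g_t(x')$. On both databases these outcomes have the probabilities of the corresponding test results. So the claim follows from \eqref{eq:second} applied to the test, which is $\rho_t$-zCDP.

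Thus $\Lambda_t^2\exp(-2r^2\sum_{i\le t}\rho_i)$ is a supermartingale, and the final density has second moment at most $e^{2\rho r^2}$. By Cauchy--Schwarz,
\[
\Pr_x[\text{clean, and the output is }(j,v_j)]\le e^{\rho r^2}\sqrt{\Pr_{x'}[\text{the output is }(j,v_j)]}.
\]
Now average over $v$. Since $x'$ is independent of $v_j$, Jensen's inequality bounds the average of the right-hand side by $e^{\rho r^2}/\sqrt q$. Summing over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $L=\ln(1/\delta)$. In each part we choose $m$ and $r$ first, and then take $q$ so large that $me^{\rho r^2}/\sqrt q\le\delta$.

\medskip\noindent\textbf{Part 1.}
Let $m=\lceil2n/\delta\rceil$ and $r=\lfloor L/(2\epsilon)\rfloor$. A sample from $D_v$ is the restriction of $v$ to a random set that contains each index independently with probability $\epsilon$. The correct answers for $D_v$ are the entries $(j,v_j)$.

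For the upper bound, use Lemma~\ref{lem:table} with $h=n/2\ge6L/\epsilon$. For a fixed set of at least $n/2$ rows, the number of uncovered indices is binomial with mean at most $me^{-\epsilon n/2}\le m\delta^6\le\delta m/6$. It reaches $\delta m$ with probability at most $2^{-\delta m}\le2^{-2n}$. By a union bound over sets of rows, the hypothesis of the lemma holds except with probability $2^{-n}\le\delta$. So the algorithm succeeds with probability at least $1-3\delta$.

For the lower bound, $n\le13L/\epsilon$ gives $N\le L/(24\epsilon^2)$. The number of rows defined at a given index is binomial with mean $\epsilon N$, and
\[
r\ge L/(4\epsilon)\ge\max\{6\epsilon N,\ 25L\}.
\]
Also $m\le39L/\delta^2\le\delta^{-4}$. So some index is defined in more than $r$ rows with probability at most $m2^{-r}\le\delta$. Take $v$ uniform and condition on the domains of the rows, which are independent of $v$. By Lemma~\ref{lem:hidden}, the average success probability is at most $\delta+\delta e^{L/2}+\delta\le3\sqrt\delta$. Hence the success probability is at most $3\sqrt\delta$ for some $v$.

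\medskip\noindent\textbf{Part 2.}
Let $r=\lceil2L/\ln n\rceil\le n$. Index the table by the $m=\binom nr$ subsets of $[n]$ of size $r$. Let $M$ be the algorithm of Lemma~\ref{lem:table} with $h=\sqrt n\ge6L/\epsilon$.

Consider the databases in which row $i$ holds the entries of $v$ indexed by the subsets containing $i$. A set of at least $n-h$ rows fails to cover only the subsets of its complement. These make up a fraction at most $(h/n)^r=n^{-r/2}\le\delta$ of the table. So $M$ outputs an entry with probability at least $1-2\delta$, and a $1/4$-simulation does so with probability at least $3/4-2\delta$.

Each entry is held by exactly $r$ rows, so Lemma~\ref{lem:hidden} gives $3/4-2\delta\le\beta e^{\epsilon'r}+\delta$. Therefore $\beta e^{\epsilon'r}\ge1/2$, which is the claimed inequality.
\end{proof}

\begin{thebibliography}{DKMMN06}

\bibitem[AUZ23]{AUZ23}
H.~Asi, J.~Ullman, and L.~Zakynthinou. From robustness to privacy and back. \emph{ICML}, 2023.

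\bibitem[BGH+23]{BGH+23}
M.~Bun, M.~Gaboardi, M.~Hopkins, R.~Impagliazzo, R.~Lei, T.~Pitassi, S.~Sivakumar, and J.~Sorrell. Stability is stable: Connections between replicability, privacy, and adaptive generalization. \emph{STOC}, 2023.

\bibitem[BNS13]{BNS13}
A.~Beimel, K.~Nissim, and U.~Stemmer. Private learning and sanitization: Pure vs.\ approximate differential privacy. \emph{RANDOM}, 2013.

\bibitem[BS16]{BS16}
M.~Bun and T.~Steinke. Concentrated differential privacy: Simplifications, extensions, and lower bounds. \emph{TCC}, 2016.

\bibitem[DKMMN06]{DKMMN06}
C.~Dwork, K.~Kenthapadi, F.~McSherry, I.~Mironov, and M.~Naor. Our data, ourselves: Privacy via distributed noise generation. \emph{EUROCRYPT}, 2006.

\bibitem[DL09]{DL09}
C.~Dwork and J.~Lei. Differential privacy and robust statistics. \emph{STOC}, 2009.

\bibitem[DMNS06]{DMNS06}
C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. \emph{TCC}, 2006.

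\bibitem[DRV10]{DRV10}
C.~Dwork, G.~Rothblum, and S.~Vadhan. Boosting and differential privacy. \emph{FOCS}, 2010.

\bibitem[GKK+23]{GKK+23}
B.~Ghazi, P.~Kamath, R.~Kumar, P.~Manurangsi, R.~Meka, and C.~Zhang. User-level differential privacy with few examples per user. \emph{NeurIPS}, 2023.

\bibitem[GKM21]{GKM21}
B.~Ghazi, R.~Kumar, and P.~Manurangsi. User-level private learning via correlated sampling. \emph{NeurIPS}, 2021.

\bibitem[HT10]{HT10}
M.~Hardt and K.~Talwar. On the geometry of differential privacy. \emph{STOC}, 2010.

\bibitem[KNRS13]{KNRS13}
S.~Kasiviswanathan, K.~Nissim, S.~Raskhodnikova, and A.~Smith. Analyzing graphs with node differential privacy. \emph{TCC}, 2013.

\bibitem[KOV15]{KOV15}
P.~Kairouz, S.~Oh, and P.~Viswanath. The composition theorem for differential privacy. \emph{ICML}, 2015.

\bibitem[KS14]{KS14}
S.~Kasiviswanathan and A.~Smith. On the `semantics' of differential privacy: A Bayesian formulation. \emph{Journal of Privacy and Confidentiality}, 6(1), 2014.

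\bibitem[LCOL24]{LCOL24}
Y.~Liu, W.-N.~Chen, A.~\"Ozg\"ur, and C.~T.~Li. Universal exact compression of differentially private mechanisms. \emph{NeurIPS}, 2024.

\bibitem[LM25]{LM25}
E.~Leeman and P.~Manurangsi. Nearly-optimal private selection via Gaussian mechanism. arXiv:2511.06871, 2025.

\bibitem[McS34]{McS34}
E.~J.~McShane. Extension of range of functions. \emph{Bulletin of the AMS}, 40:837--842, 1934.

\bibitem[MT07]{MT07}
F.~McSherry and K.~Talwar. Mechanism design via differential privacy. \emph{FOCS}, 2007.

\bibitem[MV16]{MV16}
J.~Murtagh and S.~Vadhan. The complexity of computing the optimal composition of differential privacy. \emph{TCC}, 2016. arXiv:1507.03113.

\bibitem[PAC26]{PAC26}
The sample complexity of private PAC learning. arXiv:2612.50950.

\bibitem[TS13]{TS13}
A.~Thakurta and A.~Smith. Differentially private feature selection via stability arguments, and the robustness of the Lasso. \emph{COLT}, 2013.

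\bibitem[Vad17]{Vad17}
S.~Vadhan. The complexity of differential privacy. In \emph{Tutorials on the Foundations of Cryptography}. Springer, 2017.

\end{thebibliography}

\end{document}
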